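# Cancelling tensor factors: a short proof of the Causey–Dilworth theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Causey and Dilworth proved that, for $m<n$, a projective tensor product of $n$ infinite-dimensional Banach spaces is not isomorphic to a subspace of a quotient of $X_1\hat\otimes_\pi\cdots\hat\otimes_\pi X_m$. They assume that the $X_j$ are asymptotic $c_0$, satisfy an approximation hypothesis, and have duals of finite cotype. We give a short elementary proof that cancels tensor factors one or two at a time. It needs no approximation hypothesis and also covers symmetric and injective products. For injective products it needs no cotype hypothesis either.

## 1. Introduction

Answering a question of Diestel, Causey, Galego and Samuel [CGS1] showed that $\hat\otimes_\pi^3c_0$ does not embed in $\hat\otimes_\pi^2c_0$. They then showed that $\hat\otimes_\varepsilon^3\ell_1$ does not embed in $\hat\otimes_\varepsilon^2\ell_1$ [CGS2].

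The general result is due to Causey and Dilworth [CD, Theorems 1.1 and 7.1]. They proved both parts of the theorem below assuming that every $X_j^*$ has finite cotype and that every $X_j$ satisfies an approximation hypothesis (the $\Pi_\lambda$, or tail approximation, property). To our knowledge, theirs is the only previous proof for general $m$, even for $c_0$.

**Theorem.** *Let $1\le m<n$. Let $X_1,\dots,X_m$ be asymptotic $c_0$ Banach spaces, and let $Y,Y_1,\dots,Y_n$ be infinite-dimensional Banach spaces.*

**(a)** *If every $X_j^*$ has finite cotype, then neither $Y_1\hat\otimes_\pi\cdots\hat\otimes_\pi Y_n$ nor $\hat\otimes^n_{\pi,s}Y$ is isomorphic to a subspace of a quotient of $X_1\hat\otimes_\pi\cdots\hat\otimes_\pi X_m$.*

**(b)** *Neither $Y_1\hat\otimes_\varepsilon\cdots\hat\otimes_\varepsilon Y_n$ nor $\hat\otimes^n_{\varepsilon,s}Y$ is isomorphic to a subspace of $(X_1\hat\otimes_\pi\cdots\hat\otimes_\pi X_m)^*$. In particular, neither embeds in $X_1^*\hat\otimes_\varepsilon\cdots\hat\otimes_\varepsilon X_m^*$.*

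The space $c_0$ and Tsirelson's original space $T$ are asymptotic $c_0$, and their duals have finite cotype (for $T$, see [CS]). Thus, for $m<n$, the space $\hat\otimes_\pi^nc_0$ is not isomorphic to a subspace of a quotient of $\hat\otimes_\pi^mc_0$, and likewise for $T$. By (b), $\hat\otimes_\varepsilon^n\ell_1$ does not embed in $\hat\otimes_\varepsilon^m\ell_1$.

**What is new.** The main contribution is the proof. The argument in [CD] estimates transfinite asymptotic invariants of both tensor products. It uses the Szlenk index of operators, the classes $\mathfrak A_{N,p}$ and their ideal properties, weakly null trees of transfinite rank, and a second tree construction for symmetric products. We use none of these. Beyond basic functional analysis, the only result we use is the Dvoretzky–Rogers lemma.

The statement is also stronger: the approximation hypothesis is removed from both parts, and the cotype hypothesis is removed from (b). We do not reprove the Szlenk index computations or the duality theorem of [CD], which are not needed here.

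**The idea.** A sum of $k$ elementary tensors stays bounded if their factors lie successively far out in an asymptotic $c_0$ space. If one factor is unrestricted, cotype still makes the sum $o(k)$. On the other side, one factor $Y_r$ produces growth $\sqrt k$, and two produce growth $k$.

So some slice of the $Y$-product must be controlled by tensors in which one factor (respectively, two factors) lies in a fixed finite set. Such tensors come from finitely many copies of a shorter product. Repeating this, we end with an infinite-dimensional space controlled by a finite-dimensional one.

**Credit.** The growth estimates just described appear in [CD, Proposition 2.3], and we reprove them in a few lines. Counting the factors outside a finite-codimensional subspace, and distinguishing odd from even degrees, are also ideas from [CD]. Inequality (6) is modelled on the description of the closed injective hull of an operator ideal [J, §20.7]. Lemma 2 is related to Blasco's complementation theorem for symmetric powers [B].

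## 2. Conventions

The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$, and operators are bounded and linear. We write $B_X$ for the closed unit ball, $\operatorname{co}$ for the convex hull, and $\epsilon_1,\epsilon_2,\dots$ for independent random signs. For a finite sequence $(x_i)$ put
$$\sigma(x_i)=\max_{a_i=\pm1}\Big\|\sum_i a_ix_i\Big\|.$$
This quantity is convex in each entry and does not increase when entries are deleted. In a space of cotype $q<\infty$ we have $(\sum_i\|x_i\|^q)^{1/q}\le C_q\,\sigma(x_i)$.

A space $X$ is *asymptotic $c_0$* if there is $\alpha$ such that, for every $k$,
$$\exists H_1\ \forall x_1\in B_{H_1}\ \cdots\ \exists H_k\ \forall x_k\in B_{H_k}:\qquad \sigma(x_i)\le\alpha ,$$
where the $H_i$ range over closed finite-codimensional subspaces of $X$. This is the property denoted $\mathfrak A_{0,\infty}$ in [CD].

We may replace each vector $x_i$ by a nonempty finite set $F_i\subset B_{H_i}$. To do so, let $H_i$ be the intersection of the subspaces prescribed for the finitely many sequences in $F_1\times\dots\times F_{i-1}$. Then
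$$\sigma(x_i)\le\alpha\quad\text{whenever } x_i\in F_i \text{ for all } i\le k. \tag{1}$$

It suffices to prove the theorem when all the $X_j$ are equal. Indeed, $X=X_1\oplus_\infty\dots\oplus_\infty X_m$ is asymptotic $c_0$, as one sees by choosing the subspaces coordinatewise. Its dual has finite cotype if every $X_j^*$ does. Finally, $X_1\hat\otimes_\pi\cdots\hat\otimes_\pi X_m$ is complemented in $\hat\otimes_\pi^mX$.

From now on, fix an asymptotic $c_0$ space $X$. Let $\mathcal Z_p$ be the class of $\ell_1$-sums of finitely many copies of $\hat\otimes_\pi^pX$. Here $\hat\otimes_\pi^0X=\mathbb K$, so the members of $\mathcal Z_0$ are finite-dimensional.

We regard a symmetric tensor power as the subspace of permutation-invariant tensors in the full power. It is the range of the norm-one averaging projection $\operatorname{Sym}$. We use the inherited norm, which is equivalent to the customary one [F].

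## 3. A gliding hump lemma

Let $d\in\{1,2\}$, $p\ge d$ and $Z\in\mathcal Z_p$. Call a set $D\subset Z$ *$d$-large* if it is absolutely convex and
$$B_Z\subset D+R(B_{Z'})\quad\text{for some } Z'\in\mathcal Z_{p-d}\text{ and some operator } R:Z'\to Z. \tag{2}$$

**Lemma 1.** *Let $d,p,Z$ be as above. If $d=2$, assume that $X^*$ has finite cotype. Then there are constants $C$ and $\theta<d/2$ with the following property. For every $k$, if each of the sets $A_1,\dots,A_k\subset Z$ meets every $d$-large set, then there are $t_i\in A_i$ with $\sigma(t_i)\le Ck^\theta$.*

*Proof.* Let $Z$ have $N$ summands. An *atom* is a tensor $x_1\otimes\dots\otimes x_p$, with specified factors $x_j\in B_X$, placed in one of the summands. The ball $B_Z$ is the closed convex hull of the atoms.

For a closed finite-codimensional subspace $H\subset X$, let $K_H$ be the set of atoms with fewer than $d$ factors outside $H$. Define the absolutely convex set
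$$D_H=5^p\operatorname{co}K_H+k^{-1}B_Z .$$

*Step 1: $D_H$ is $d$-large.* The unit ball of the finite-dimensional space $X/H$ lies in the convex hull of finitely many vectors of norm less than $2$. Lifting these vectors, we find a finite set $G\subset B_X$ with $B_X\subset 2\operatorname{co}G+H$. Hence
$$B_X\subset 2\operatorname{co}G+3B_H\subset5\operatorname{co}(G\cup B_H).$$
By multilinearity, every atom lies in $5^p\operatorname{co}(K_H\cup L)$, where $L$ is the set of atoms with at least $d$ factors in $G$.

Each choice of a summand, $d$ positions and $d$ vectors from $G$ gives an operator $\hat\otimes_\pi^{p-d}X\to Z$, which inserts those vectors in those positions. These finitely many operators together define an operator $R:Z'\to Z$ with $Z'\in\mathcal Z_{p-d}$ and $L\subset R(B_{Z'})$. The convex set $5^p\operatorname{co}K_H+5^pR(B_{Z'})$ therefore contains all atoms. It follows that $B_Z\subset D_H+5^pR(B_{Z'})$.

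*Step 2: choice of the $t_i$.* Given $F_1,\dots,F_{i-1}$, take $H_i$ as prescribed for (1), and choose $t_i\in A_i\cap D_{H_i}$. There is a finite set $U_i\subset K_{H_i}$ with
$$t_i\in5^p\operatorname{co}U_i+k^{-1}B_Z.$$
Let $F_i$ consist of those factors of the atoms in $U_i$ that lie in $H_i$. After $k$ steps, (1) holds. By convexity,
$$\sigma(t_i)\le 1+5^p\max\{\sigma(u_i):u_1\in U_1,\dots,u_k\in U_k\}.$$

*Step 3: estimate of $\sigma(u_i)$.* In a projective tensor product, the identity
$$\sum_ia_i\,v_i\otimes x_i=\mathbb E\Big[\Big(\sum_i\epsilon_ia_iv_i\Big)\otimes\Big(\sum_j\epsilon_jx_j\Big)\Big]$$
gives $\sigma(v_i\otimes x_i)\le\sigma(v_i)\sigma(x_i)$. So by (1), for $i$ ranging over any subset of $\{1,\dots,k\}$,
$$\sigma(v_i)\le\alpha^l\quad\text{if each } v_i \text{ is a tensor product of } l \text{ vectors from } F_i. \tag{3}$$

If $d=1$, all factors of $u_i$ lie in $F_i$. Grouping the indices by summand gives $\sigma(u_i)\le N\alpha^p$, so we may take $\theta=0$.

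If $d=2$, all factors of $u_i$ except possibly one lie in $F_i$. Split the indices into at most $Np$ groups, according to the summand and the exceptional position. Within one group, after permuting the positions, we have $u_i=v_i\otimes x_i$ with $\|x_i\|\le1$ and, by (3), $\sigma(v_i)\le\alpha^{p-1}$.

A norm-one functional on $\hat\otimes_\pi^pX$ is a norm-one operator $\phi:\hat\otimes_\pi^{p-1}X\to X^*$. If $X^*$ has cotype $q$, then summing over the group gives
$$\sum_i|\langle\phi v_i,x_i\rangle|\le k^{1-1/q}\Big(\sum_i\|\phi v_i\|^q\Big)^{1/q}\le C_q\alpha^{p-1}k^{1-1/q}.$$
Adding up the groups, $\sigma(u_i)\le NpC_q\alpha^{p-1}k^{1-1/q}$. So we may take $\theta=1-1/q$. ∎

## 4. Slice maps

For $1\le r\le n$ put $V_r=Y_1\hat\otimes_\pi\cdots\hat\otimes_\pi Y_r$. In the symmetric case, put all $Y_j=Y$ and $V_r=\hat\otimes_{\pi,s}^rY$ instead.

For $r\ge2$ and $f\in Y_r^*$, define the slice map on the full product by
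$$T_f(y_1\otimes\dots\otimes y_r)=f(y_r)\,y_1\otimes\dots\otimes y_{r-1}.$$
It sends symmetric tensors to symmetric tensors, so in both cases it maps $V_r$ into $V_{r-1}$.

Call an operator $T:U\to V$ *$c$-onto* if $cB_V\subset\overline{T(B_U)}$. The composition of a $c$-onto operator and a $c'$-onto operator is $cc'$-onto.

**Lemma 2.** *There is $c>0$, depending only on $n$, such that $T_f:V_r\to V_{r-1}$ is $c$-onto whenever $2\le r\le n$ and $\frac12\le\|f\|\le1$.*

*Proof.* Choose $e\in Y_r$ with $f(e)=1$ and $\|e\|\le3$. For full products it is enough to note that $T_f(w\otimes e)=w$.

In the symmetric case, let $y\in B_Y$ with $a=f(y)\ne0$. Such $y$ are dense in $B_Y$. Put
$$v=a^{-1}\big(y^{\otimes r}-(y-ae)^{\otimes r}\big)\in V_r.$$
Then $T_fv=y^{\otimes(r-1)}$, and telescoping gives $\|v\|\le3r4^{r-1}$.

With $l=r-1$, the polarization formula
$$\operatorname{Sym}(y_1\otimes\dots\otimes y_l)=\frac1{l!}\,\mathbb E\Big[\epsilon_1\cdots\epsilon_l\Big(\sum_j\epsilon_jy_j\Big)^{\otimes l}\Big]$$
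shows that the closed absolutely convex hull of these tensors $y^{\otimes l}$ contains $(l!/l^l)B_{V_l}$. The lemma follows. ∎

Since $V_1=Y_1$, Lemma 2 also shows that every $V_r$ is infinite-dimensional.

We use the Dvoretzky–Rogers lemma in the following form [DJT, Lemma 1.3]: for every $k$, every infinite-dimensional Banach space contains vectors $f_1,\dots,f_k$ such that
$$\tfrac12\le\|f_i\|\le 1,\qquad\Big\|\sum_ia_if_i\Big\|\le\Big(\sum_i|a_i|^2\Big)^{1/2}\quad\text{for all scalars }a_i. \tag{4}$$
When the $f_i$ are functionals, the second condition says that $\sum_i|f_i(y)|^2\le\|y\|^2$.

Let $d\in\{1,2\}$ and $d<r\le n$. Choose $(f_i)_{i\le k}$ in $Y_r^*$ and $(g_i)_{i\le k}$ in $Y_{r-1}^*$ as in (4). Put $T_i=T_{f_i}$ if $d=1$, and $T_i=T_{g_i}T_{f_i}$ if $d=2$. Then
$$\text{each } T_i:V_r\to V_{r-d}\text{ is } c^d\text{-onto},\qquad \sum_{i=1}^k\|T_iv\|\le k^{1-d/2}\|v\|\quad(v\in V_r). \tag{5}$$
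Indeed, the inequality holds for elementary tensors by Cauchy–Schwarz. Its left side is a continuous seminorm, so it holds on the full projective product, and hence on $V_r$.

## 5. Proof of (a)

In this section $X^*$ has finite cotype. Let $S$ be the space of finitely supported scalar functions on a set $\Gamma$, with the $\ell_1$ norm and unit vectors $e_\gamma$. We can define operators on $S$ one unit vector at a time, which is why no approximation property is needed.

Call an operator $Q:S\to V_r$ *$(p,\delta)$-dominated* if there are $Z\in\mathcal Z_p$, an operator $P:S\to Z$ with $\|P\|\le1$, and a constant $M$ such that
$$\|Qs\|\le\delta\|s\|+M\|Ps\|\qquad(s\in S). \tag{6}$$

**Lemma 3 (cancellation).** *Let $d\le p<r\le n$, and let $Q:S\to V_r$ be $(p,\delta)$-dominated, where $\delta\ge0$. Suppose either that $d=2$, or that $d=1$ and $\delta=0$. Then for every $\eta>\delta$ there is a $c^d$-onto operator $T:V_r\to V_{r-d}$ such that $TQ$ is $(p-d,\eta)$-dominated.*

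*Proof.* Suppose not. Fix $Z,P,M$ as in (6), and let $C,\theta$ be given by Lemma 1. For an arbitrary $k$, take $T_1,\dots,T_k$ as in (5), and put
$$A_i=\{Ps: s\in B_S,\ \|T_iQs\|>\eta\}+k^{-1}B_Z .$$

We claim that $A_i$ meets every $d$-large set $D$. Take $R:Z'\to Z$ as in (2). For each $\gamma$ choose $P'e_\gamma\in B_{Z'}$ with $Pe_\gamma-RP'e_\gamma\in D$, and extend $P'$ linearly to $S$. Then $\|P'\|\le1$. Since $D$ is absolutely convex,
$$Ps-RP's\in D\qquad(s\in B_S).$$
By assumption $T_iQ$ is not $(p-d,\eta)$-dominated. So for every $M'>0$ there is a unit vector $s$ with
$$\|T_iQs\|>\eta+M'\|P's\|.$$
The left side is at most $\|T_iQ\|$, so for large $M'$ this forces $\|RP's\|\le1/k$. Then $Ps-RP's\in A_i\cap D$, proving the claim.

Lemma 1 now gives $s_1,\dots,s_k\in B_S$ with
$$\|T_iQs_i\|>\eta,\qquad\sigma(Ps_i)\le Ck^\theta+1.$$
Put $s=\sum_j\epsilon_js_j$, so that $s_i=\mathbb E[\epsilon_is]$ and $\|s\|\le k$. By (5) and (6),
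$$k\eta\le\sum_i\|T_iQs_i\|\le\mathbb E\sum_i\|T_iQs\|\le k^{1-d/2}\,\mathbb E\|Qs\|\le k^{1-d/2}\big(\delta k+M(Ck^\theta+1)\big).$$
In both cases of the lemma, $k^{1-d/2}\delta=\delta$. Dividing by $k$ gives
$$\eta\le\delta+M(Ck^\theta+1)k^{-d/2}.$$
Since $\theta<d/2$, letting $k\to\infty$ contradicts $\eta>\delta$. ∎

*Proof of (a).* Put $Z=\hat\otimes_\pi^mX$. Suppose that $\rho:Z\to U$ is a quotient map and $J:V_n\to U$ is an isomorphic embedding, scaled so that $\|J\|<1$.

Take $\Gamma=B_{V_n}$. For $v\in\Gamma$, put $Qe_v=v$ and choose $Pe_v\in B_Z$ with $\rho Pe_v=Jv$. Then $Q:S\to V_n$ is $1$-onto and $\|P\|\le1$. Since $JQ=\rho P$, we have $\|Qs\|\le\|J^{-1}\|\,\|Ps\|$. Thus $Q$ is $(m,0)$-dominated.

Put $\delta=c^m/4$. Apply Lemma 3 once with $d=1$ if $m$ is odd, and then repeatedly with $d=2$ until $p=0$. Use increasing positive tolerances $\eta$, the last of which is $\delta$. We obtain a $c^m$-onto operator $Q_0:S\to V_{n-m}$, a finite-rank operator $P_0$ and a constant $M$ with
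$$\|Q_0s\|\le\delta\|s\|+M\|P_0s\|\qquad(s\in S).$$

The set $P_0(B_S)$ is totally bounded. So there is a finite set $F\subset B_S$ such that every $s\in B_S$ has some $s'\in F$ with $M\|P_0(s-s')\|\le\delta$. For this $s'$ we have $\|Q_0s-Q_0s'\|\le3\delta$.

Hence the ball $4\delta B_{V_{n-m}}\subset\overline{Q_0(B_S)}$ is covered by finitely many closed balls of radius $3\delta$. Since $V_{n-m}$ is infinite-dimensional, this contradicts Riesz's lemma. ∎

## 6. Proof of (b)

Here we use only $d=1$, so cotype plays no role. Let $W_r=Y_1\hat\otimes_\varepsilon\cdots\hat\otimes_\varepsilon Y_r$, or $W_r=\hat\otimes^r_{\varepsilon,s}Y$ in the symmetric case.

Form the spaces $V_r$ of Section 4 from the duals $Y_j^*$. By the definition of the injective norm, $W_r\subset V_r^*$ isometrically. In the symmetric case this uses $\langle w,v\rangle=\langle w,\operatorname{Sym}v\rangle$ for symmetric $w$.

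Given $r\ge2$ and $k$, choose $f_1,\dots,f_k\in Y_r\subset Y_r^{**}$ as in (4), and let $J_i$ be the restriction of $T_{f_i}^*$ to $W_{r-1}$. Then $J_iw=w\otimes f_i$, or $J_iw=\operatorname{Sym}(w\otimes f_i)$ in the symmetric case. So $J_i$ maps $W_{r-1}$ into $W_r$. Dualizing (5) gives
$$\|J_iw\|\ge c\|w\|,\qquad\Big\|\sum_{i=1}^kJ_iw_i\Big\|\le\sqrt k\,\max_i\|w_i\|. \tag{7}$$
In particular, every $W_r$ is infinite-dimensional.

We prove by induction on $p$ that *if $0\le p<r\le n$ and $Z\in\mathcal Z_p$, then $W_r$ does not embed in $Z^*$.* This is clear for $p=0$.

Let $p\ge1$, and suppose that $\Phi:W_r\to Z^*$ is an embedding, scaled so that $\|\Phi w\|\ge(3/c)\|w\|$. For an arbitrary $k$, take $J_1,\dots,J_k$ as above and put
$$A_i=\{t\in Z:\langle\Phi J_iw,t\rangle=1\text{ for some }w\in B_{W_{r-1}}\}.$$

Let $D$ be $1$-large, with $R:Z'\to Z$ as in (2). By the induction hypothesis, $R^*\Phi J_i:W_{r-1}\to(Z')^*$ is not bounded below. Choose a unit vector $w$ with $\|R^*\Phi J_iw\|\le1$. Since $\|\Phi J_iw\|\ge3$, there is $z\in B_Z$ with $|\langle\Phi J_iw,z\rangle|\ge2$. Write $z=t+Rz'$ with $t\in D$ and $z'\in B_{Z'}$. Then $|\langle\Phi J_iw,t\rangle|\ge1$, and rescaling $w$ shows that $t\in A_i$. Thus $A_i$ meets every $1$-large set.

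By Lemma 1, there are $t_i\in Z$ and $w_i\in B_{W_{r-1}}$ with $\langle\Phi J_iw_i,t_i\rangle=1$ and $\sigma(t_i)\le Ck^\theta$. Here $C$ and $\theta<1/2$ do not depend on $k$. By (7),
$$k=\mathbb E\Big\langle\Phi\sum_i\epsilon_iJ_iw_i,\ \sum_j\epsilon_jt_j\Big\rangle\le C\|\Phi\|\,k^{1/2+\theta},$$
which is false for large $k$. This completes the induction. The case $p=m$, $r=n$ is (b). ∎
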